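\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tabularx,enumitem}
\usepackage[margin=2.54cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\PS}{\textup{\textsf{PSPACE}}}
\newcommand{\prob}[1]{\textup{\textsc{TransversalMB}(#1)}}

\title{Maker-Breaker games remain hard when all transversals are given}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Maker-Breaker game is usually specified by Maker's winning sets alone. Breaker's winning sets are their minimal transversals, of which there may be exponentially many. Galliot and S\'enizergues asked whether the game becomes easy once both families are listed in the input. We prove that it does not. Deciding the winner remains \PS-complete for 5-uniform hypergraphs, and it is \PS-hard under quasi-polynomial-time reductions for 4-uniform hypergraphs. Since rank 3 is tractable, listing the transversals does not move the frontier of tractability, unless all of \PS{} can be solved in quasi-polynomial time. We also obtain \PS-completeness when the winning sets of both players have logarithmic size. Finally, we answer a second question of the same authors by showing that achievement games on two 2-CNF formulas are \PS-complete.
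\end{abstract}

\section{Introduction}

\textbf{Positional games.} In a \emph{positional game} \cite{HJ,ES}, two players alternately pick vertices of a hypergraph $H$. Under the \emph{Maker-Maker} convention, the winner is the first player to own all vertices of an edge. Under the \emph{Maker-Breaker} convention, only Maker pursues this goal, and Breaker wins if he fails. Schaefer \cite{Sch} proved that Maker-Breaker games are \PS-complete with edges of size at most 11. This size was lowered to 6 by Rahman and Watson \cite{RW6}, to 5 by Koepke \cite{Koe}, and to 4 by Galliot \cite{Gal}. For edges of size at most 3, Galliot, Gravier and Sivignon \cite{GGS} gave a polynomial-time algorithm.

\bigskip

\textbf{Listing both players' winning sets.} Galliot and S\'enizergues \cite{GS} unified the two conventions through \emph{achievement positional games}, in which each player has a separate family of winning sets. In their framework, a Maker-Breaker game is a race between the edges of $H$ and the family $\Tr(H)$ of its minimal transversals. This description treats the players alike, but it can be exponentially longer than the usual one, so the hardness results above do not apply to it. They asked whether Maker-Breaker games are still hard when $\Tr(H)$ is part of the input, or whether their difficulty lies in computing $\Tr(H)$ \cite[Section 5]{GS}.

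There is a reason to expect an algorithm. Hardness reductions normally place many gadgets side by side, and the numbers of minimal transversals of disjoint gadgets multiply. A reduction that must write down $\Tr(H)$ can only afford logarithmically many disjoint gadgets of this kind. The question is most demanding for edges of bounded size. In that case $\Tr(H)$ can be computed in time polynomial in the sizes of $H$ and $\Tr(H)$ \cite{EG}, so one is really asking whether having few minimal transversals makes the game easy.

\bigskip

\textbf{Objectives and results.} Our main result, Theorem \ref{thm:main}, is that the game stays hard, even with edges of bounded size. Table \ref{tab:results} compares it with what was known. For 4-uniform hypergraphs our reduction takes time $2^{O(\log^3 n)}$, and we do not prove completeness under polynomial-time reductions. This still locates the frontier: unless \PS{} is contained in quasi-polynomial time, the problem with transversals is in \textsf{P} exactly when the rank is at most 3.

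\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}\hline
Rank of $H$ & Input $H$ & Input $H$ and $\Tr(H)$ \\ \hline
at most 3 & \textsf{P} \cite{GGS} & \textsf{P} \cite{GGS} \\ \hline
4 & \PS-complete \cite{Gal} & \PS-hard, quasi-polynomial reduction [Th.~\ref{thm:main}] \\ \hline
5 or more & \PS-complete \cite{Koe} & \PS-complete [Th.~\ref{thm:main}] \\ \hline
\end{tabular}
\caption{Complexity of deciding the winner of a Maker-Breaker game.}\label{tab:results}
\end{table}

We also show that the problem is \PS-complete when the winning sets of both players have logarithmic size (Theorem \ref{thm:log}). It follows that finding a winning move is \PS-hard in draw-free Maker-Maker games given by an explicit list of edges. Bodwin and Grossman \cite{BG} had proved this for winning sets described by a circuit. Lastly, Galliot and S\'enizergues proposed a version of their games in which each player has a CNF formula, and asked whether it is tractable for clauses of size 2, as it is for edges of size 2 \cite[Section 5]{GS}. We show that it is \PS-complete (Theorem \ref{thm:cnf}).

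Section \ref{sec:prelim} fixes the terminology. Section \ref{sec:general} develops two general constructions, and Section \ref{sec:complexity} contains the complexity results. Section \ref{sec:conclusion} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}

We write $[n]=\{1,\dots,n\}$, and logarithms are in base 2. A hypergraph $H=(V,E)$ is finite and its edges are nonempty. Its \emph{rank} is the largest size of an edge, and it is \emph{$k$-uniform} if all edges have size $k$. A \emph{transversal} is a set of vertices that meets every edge, and $\Tr(H)$ is the family of inclusion-minimal transversals. A set is \emph{independent} if it contains no edge. The minimal transversals are the complements of the maximal independent sets.

Maker (he) always starts. He \emph{fills} a set when he owns all its vertices, and he wins if he fills an edge. Otherwise Breaker (she) wins. A vertex is \emph{free} if nobody has picked it, and a set is \emph{intact} if all its vertices are free. Maker \emph{threatens} a free vertex if picking it would fill an edge.

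Owning an additional vertex never harms a player \cite[Lemma 2.3]{GS}. We may therefore allow Breaker to pass without changing the winner. In the strategies below, she passes whenever no move is prescribed. She \emph{guards} a pair of free vertices by picking one as soon as Maker picks the other. The pairs that she guards at any one time will be disjoint. A set is \emph{blocked} if it contains a vertex of Breaker or a guarded pair. Maker cannot fill a set that remains blocked.

\subsection{Delay}

We say that $H$ has \emph{delay at most $\delta$} if Maker has a winning strategy against which Breaker can never pass more than $\delta$ times. This is the Left-delay of \cite[Section 3.1]{GS}, where the idea is attributed to Leader. When $H$ is part of a larger board, a \emph{turn outside $H$} is a turn in which Breaker passes or picks a vertex that is not in $H$. Maker can treat all such turns as passes. The delay thus bounds the damage that Breaker can do elsewhere while he wins on $H$.

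\subsection{Decision problems}

Our main object is the following problem.

\medskip\noindent
\begin{tabularx}{\textwidth}{|lX|}\hline
\multicolumn{2}{|l|}{\prob{$k$}}\\ \hline
Input: & A hypergraph $H$ of rank at most $k$, and the list of all members of $\Tr(H)$.\\
Output: & \textsf{T} if Maker wins on $H$, \textsf{F} otherwise.\\ \hline
\end{tabularx}
\medskip

Equivalently, we ask whether Left wins the achievement positional game $(V,E,\Tr(H))$ as the first player. Whatever the rank, exhaustive search both checks the list and solves the game in polynomial space.

A \emph{formula game} $\Phi$ consists of variables $x_1,\dots,x_p$ with $p\ge1$, each belonging to Maker or to Breaker, and of nonempty clauses $C_1,\dots,C_q$. The variables are set in order by their owners, and Maker wins if all clauses are satisfied. Deciding the winner is the \PS-complete problem QBF \cite{SM}. The size $|\Phi|$ is $p$ plus the total length of the clauses.

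\section{General results}\label{sec:general}

\subsection{Scripts}

Simulating a formula game through forced moves is a classical method \cite{Sch,RW6}. We need a version that has linear size and bounded delay, and that can be used inside a larger game.

Let $\Phi$ be a formula game and let $\ell=p+q$. The \emph{script} $S(\Phi)$ has two \emph{value vertices} $x_i^0,x_i^1$ for each variable, \emph{prompts} $u_1,\dots,u_{\ell+1}$, and vertices $w_1,\dots,w_\ell$. For $i\in[p]$, let $K_i=\{x_i^0,x_i^1\}$. For $j\in[q]$, let $K_{p+j}$ be the set of all $x_i^\beta$ such that setting $x_i=\beta$ makes a literal of $C_j$ true. For $i\in[\ell+1]$, let
\[ U_i=\{u_h \mid \max(1,i-4)\le h\le i\}. \]
The edges of $S(\Phi)$ are:
\begin{enumerate}[label=(S\arabic*),noitemsep]
\item $U_i\cup\{w_i,v\}$, for all $i\in[\ell]$ and $v\in K_i$;
\item $U_i\cup K_i$, for each variable $x_i$ of Breaker;
\item $K_i$, for each variable $x_i$ of Maker.
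\end{enumerate}
There are at most $3|\Phi|$ edges, each of size at most 7. The edges (S1) and (S2) with index $i$ form \emph{step $i$}.

\begin{lemma}[Running a Script]\label{lem:run}
Let $\Sigma$ be a winning strategy for Maker in $\Phi$. If $S(\Phi)$ is intact and it is Maker's turn, then he can play inside $S(\Phi)$ so that one of the following happens.
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item He fills an edge of $S(\Phi)$, and Breaker has had at most two turns outside $S(\Phi)$.
\item It is his turn again, and Breaker has had no turn outside $S(\Phi)$. He owns $u_1,\dots,u_\ell$ and all vertices $x_i^{\mu(x_i)}$, for some valuation $\mu$ obtained by following $\Sigma$. The prompt $u_{\ell+1}$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
Maker handles $i=1,\dots,\ell$ in order. If Breaker ever fails to pick a threatened vertex, then he picks it and (i) holds.
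\begin{itemize}[noitemsep]
\item If $x_i$ is his variable and $\Sigma$ sets it to $\beta$, then he picks $x_i^\beta$, threatening $x_i^{1-\beta}$. He then picks $u_i$, threatening $w_i$.
\item If $x_i$ is Breaker's variable, then he picks $u_i$. Now any two of $x_i^0,x_i^1,w_i$ would give him an edge. If Breaker picks none of the three, then he gets two of them in his next two moves, and (i) holds. Otherwise he picks a remaining value vertex, which defines $\mu(x_i)$, and he threatens the last of the three.
\item If $i>p$, then he already owns a vertex of $K_i$, because $\mu$ satisfies every clause. He picks $u_i$, threatening $w_i$.
\end{itemize}
If all threats are answered, then (ii) holds.
\end{proof}

We next describe how Breaker \emph{defends} a script that is initially intact. The script is \emph{running}, \emph{stopped} or \emph{completed}. It starts running with \emph{index} $i=1$, and Breaker guards the pairs (S3). A variable $x_j$ \emph{gets the value $\beta$} if the first vertex of $K_j$ that she picks is $x_j^{1-\beta}$. While the script is running with index $i$, she answers each move of Maker in it by the first applicable rule below.
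\begin{enumerate}[label=(D\arabic*),noitemsep]
\item If he plays in a guarded pair, then she picks the other vertex.
\item Suppose that he picks $u_i$ and $i\le p$. If $K_i$ is intact, then she chooses a value $\beta$, picks $x_i^{1-\beta}$, and guards $\{x_i^\beta,w_i\}$ (in place of $K_i$, if $K_i$ was guarded). Otherwise she picks $w_i$. The index increases by one.
\item Suppose that he picks $u_i$ and $p<i\le\ell$. The index increases by one. She picks $w_i$ if the values satisfy $C_{i-p}$, and she stops the script otherwise.
\item If he picks $u_i$ and $i=\ell+1$, then the script is completed. No answer is needed.
\item In all other cases, she stops the script.
\end{enumerate}
To \emph{stop} the script at its current index $i$, she picks $u_i$ and then guards every intact pair $\{u_{2h-1},u_{2h}\}$. She may also stop a running script in reply to a move made elsewhere. Once the script is stopped or completed, only (D1) applies.

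While the script is running with index $i$, the vertices $u_j$ and $w_j$ with $j\ge i$ are free before Maker's move. So are the value vertices of Breaker's variables $x_j$ with $j\ge i$. Moreover, every $x_j$ with $j<i$ has a value. The rules can therefore always be followed.

\begin{lemma}[Defending a Script]\label{lem:defend}
Suppose that Breaker defends $S(\Phi)$, with any choices in \textup{(D2)}.
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item Maker can only fill $U_j$ by picking $u_j$ while the script is running with index $j$.
\item Maker never fills an edge of $S(\Phi)$.
\item If Maker fills $U_{\ell+1}$, then the script is completed and the values satisfy all clauses.
\end{enumerate}
\end{lemma}

\begin{proof}
If the script is running with index $i<j$, then $u_{j-1}$ and $u_j$ are free, so no single move fills $U_j$. Suppose that it is stopped at index $i\le j$. At that moment, Maker owns at most one prompt beyond $u_i$. Either $U_j$ contains $u_i$, or it consists of five consecutive prompts beyond $u_i$. In the latter case it contains two pairs $\{u_{2h-1},u_{2h}\}$, at least one of which is intact. In both cases $U_j$ is blocked from then on. This proves (i).

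The edges (S3) are always blocked. Every edge of step $j$ contains $U_j$, so by (i) we may assume that Maker picks $u_j$ at index $j$. This move fills no edge of step $j$, since $w_j$ is free and, if $x_j$ is a variable of Breaker, $K_j$ is intact. We check that all edges of step $j$ are blocked after her answer. If $j\le p$ and $K_j$ is intact, then each of them contains $x_j^{1-\beta}$ or $\{x_j^\beta,w_j\}$. If $j\le p$ and $K_j$ is not intact, then $x_j$ is Maker's variable, so each of them contains $w_j$. If $j>p$, then either she picks $w_j$, or the clause is false and she already owns all of $K_j$. This proves (ii). Finally, (iii) follows from (i) and (D3).
\end{proof}

\begin{proposition}\label{prop:start}
Let $H_\Phi$ be $S(\Phi)$ with the additional edge $U_{\ell+1}$. If Maker wins $\Phi$, then $H_\Phi$ has delay at most $2$. Otherwise, Breaker wins on $H_\Phi$.
\end{proposition}

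\begin{proof}
In the first case, Maker applies Lemma \ref{lem:run} and picks $u_{\ell+1}$ if he has not yet won. In the second case, Breaker defends the script. When she chooses the value of one of her variables, all earlier variables have values, so she can follow her winning strategy for $\Phi$. She wins by items (ii) and (iii) of Lemma \ref{lem:defend}.
\end{proof}

\subsection{Reducing the rank}

The next construction replaces arbitrary edges by edges of size 4 or 5, and leaves the other edges as they are. As in Galliot's reduction \cite{Gal}, consecutive stages are joined through two vertices, so that Breaker can answer a premature move with a pairing.

\begin{lemma}[Rank Reduction]\label{lem:rank}
Let $H=(V,R\cup G)$, let $\delta\ge0$ be an integer, and let $k\in\{4,5\}$. In time polynomial in $\delta$ and the size of $H$, one can build a hypergraph $H'=(V',R\cup F)$, where $V'\supseteq V$ and all edges of $F$ have size $k$, such that:
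\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item the union of the edges of $F$ has size $O\big((\delta+1)\sum_{e\in G}|e|\big)$;
\item if $H$ has delay at most $\delta$, then Maker wins on $H'$;
\item if Breaker wins on $H$, then she wins on $H'$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{gadget} for $e=\{v_1,\dots,v_r\}\in G$ consists of a new vertex $g$ and two disjoint \emph{chains}. A chain has new vertices $a_j,b_j,c_j,a'_j,b'_j,c'_j$ for $j\in[r]$, and one more new vertex $c''$. With the convention $b_0=c_0=g$, its edges are
\[
A_j=\{c_{j-1},v_j,a_j,a'_j\},\qquad B_j=\{b_{j-1},a_j,b_j,b'_j\},\qquad D_j=\{a_j,b_j,c_j,c'_j\}
\]
for $j\in[r]$, together with $\{a_r,b_r,c_r,c''\}$. We create $\delta+3$ gadgets for each $e\in G$. If $k=4$, then $F$ consists of their edges. If $k=5$, then we add a \emph{pool} of $\delta+2$ new vertices, and $F$ consists of all unions of a gadget edge with one pool vertex. Item (i) is clear.

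For (ii), Maker first follows his strategy on $H$. We may assume that the edge $e$ he fills is in $G$. By his next move, Breaker has had at most $\delta+1$ turns outside $H$. If $k=5$, then he picks a pool vertex, which gives her one more turn. Some gadget for $e$ is still intact, and he picks its vertex $g$. One of its two chains is intact after her reply. In that chain he picks $a_1,b_1,c_1,a_2,\dots,c_r$, threatening $a'_1,b'_1,c'_1,a'_2,\dots$ in turn. His last move threatens both $c'_r$ and $c''$, so he wins.

For (iii), Breaker answers moves in $V$ so as to keep a winning position on $H$. Thus Maker never fills an edge of $R\cup G$. She ignores the pool and prevents him from filling any gadget edge. In a chain, let
\[
\Pi_{<j}=\big\{\{a_i,a'_i\},\{b_i,b'_i\},\{c_i,c'_i\}\mid 1\le i<j\big\},\qquad
\Pi_{>j}=\big\{\{c_{i-1},a'_i\},\{a_i,b_i\}\mid j<i\le r\big\}.
\]
Guarding these pairs blocks the edges of index less than $j$ and greater than $j$ respectively, where the edge containing $c''$ has index $r$. Let $\pi_j=\{b_j,c'_j\}$ for $j<r$, and let $\pi_r=\{b_r,c_r\}$.

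Suppose that Maker plays in a chain for the first time, and that he does not own $g$.
\begin{itemize}[noitemsep]
\item If he picks one of $a'_j,b_j,b'_j,c'_j$, then she picks $a_j$ and guards $\Pi_{<j}\cup\Pi_{>j}$. She does the same with $j=r$ if he picks $c_r$ or $c''$.
\item If he picks $a_1$, then she picks $g$ unless she already owns it, and she guards $\{\pi_1\}\cup\Pi_{>1}$.
\item If he picks one of $a_j,c_{j-1}$ with $2\le j\le r$, then let $v$ be the other. She picks $b_{j-1}$, which lies in $B_{j-1}$, $D_{j-1}$ and $B_j$. She guards $\Pi_{<j-1}\cup\big\{\{a_{j-1},a'_{j-1}\},\{v,a'_j\},\pi_j\big\}\cup\Pi_{>j}$.
\end{itemize}
In each case the pairs are disjoint and intact, they lie inside the chain, and all edges of the chain are blocked.

Finally, suppose that Maker picks $g$. He has not filled $e$, so Breaker either owns some $v_j\in e$ or can pick one now. Her position on $H$ remains winning, and $A_j$ is blocked in both chains. In each chain of this gadget that is still intact, she guards $\Pi_{<j}\cup\{\{a_j,b_j\}\}\cup\Pi_{>j}$, which blocks the remaining edges.
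\end{proof}

\begin{remark}
\textup{With $R=\varnothing$ and $\delta=|V|$, the lemma converts any Maker-Breaker game into a 4-uniform one with the same winner. This derives the \PS-hardness result of \cite{Gal} for Maker-Breaker games directly from that of \cite{Sch}. The conversion gives no useful bound on the number of transversals, so we will only apply it once $G$ has become very small.}
\end{remark}

\section{Complexity results}\label{sec:complexity}

\subsection{Games of bounded rank remain hard}

\begin{theorem}\label{thm:main}
\prob{$5$} is \PS-complete, even for $5$-uniform hypergraphs. Moreover, QBF reduces in time $2^{O(\log^3 n)}$ to \prob{$4$} on $4$-uniform hypergraphs.
\end{theorem}

Together with the polynomial-time algorithm for rank 3 \cite{GGS}, this gives a dichotomy.

\begin{corollary}
Unless every problem in \PS{} can be solved in quasi-polynomial time, \prob{$k$} is in \textup{\textsf{P}} if and only if $k\le3$.
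\end{corollary}

We prove Theorem \ref{thm:main} in the remainder of this subsection. Fix $k\in\{4,5\}$ and let $d=k-3$.

\subsubsection{Idea of the construction}

We delete the edges of a hard game, but keep its vertices. When Maker has filled a deleted edge, he must prove it. He \emph{names} the edge, and Breaker \emph{challenges} one of its vertices. Maker then obtains a special pair of vertices, called a \emph{link}. An edge of size $k$, made of the link, $d$ coordinates of the name and the challenged vertex, lets him win if his claim was true. A link with $d+1$ coordinates also forms an edge. An independent set therefore contains either no link or at most $d$ coordinates, and this keeps the number of transversals small.

The rules of this dialogue must themselves be enforced by edges, which would again create too many transversals. However, for $d=2$, a dialogue about $m$ edges only needs $O(\sqrt m)$ such edges. We delete them in turn and repeat, until so few are left that Lemma \ref{lem:rank} is affordable. The recursion is similar in spirit to the composition of probabilistically checkable proofs \cite{AS}.

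Breaker can ruin a dialogue by playing in it beforehand, so each one needs several copies. The number of transversals is exponential in the number of copies. This is why we keep track of the delay, which will only grow by a constant at each round.

\subsubsection{Definition of the game}\label{sec:def}

We describe one round of the recursion. Let $H=(V,R\cup G)$, where $G$ is a nonempty set of edges of size at most 32. Let $\delta\ge0$ and $\gamma,s\ge1$ be integers with $\gamma s^d\ge|G|$. A \emph{name} is a tuple $\nu=(\nu_0,\dots,\nu_d)\in[\gamma]\times[s]^d$. Fix a surjection $\nu\mapsto e(\nu)$ from the names onto $G$. List the vertices of each $e\in G$ as $v_1(e),\dots,v_{32}(e)$, with repetitions if needed.

A \emph{verifier} consists of a naming script and two wings, all on disjoint sets of new vertices.

\begin{itemize}
\item The \emph{naming script} is the script of the following formula game, in which all variables belong to Maker. Let $n_0=\gamma$ and $n_1=\dots=n_d=s$. For $0\le h\le d$ and $j\in[n_h]$, there are variables $\sigma_{h,j}$ and $\tau_{h,j}$. For each $h$, the clauses are
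\[
\bigvee_{j\in[n_h]}\sigma_{h,j},\qquad \neg\sigma_{h,j}\vee\tau_{h,j},\qquad \neg\tau_{h,j}\vee\tau_{h,j+1},\qquad \neg\tau_{h,j}\vee\neg\sigma_{h,j+1},
\]
for all $j$ such that the variables exist. This is the usual sequential encoding \cite{Sinz}. A satisfying valuation makes exactly one variable $\sigma_{h,\nu_h}$ true for each $h$, and so defines a name $\nu$. Every name can be obtained in this way.

We write $\alpha_{h,j}$ for the value vertex $\sigma_{h,j}^1$, and we let $Z=\{\alpha_{h,j}\mid h\in[d],\,j\in[s]\}$. We write $\Omega$ for the set $U_{\ell+1}$ of this script.

\item Each \emph{wing} has a vertex $z$, a \emph{link} $Y_{j,i}=\{y^0_{j,i},y^1_{j,i}\}$ for each $(j,i)\in[\gamma]\times[32]$, and a \emph{challenge script}. This is the script of the formula game with six variables, all belonging to Breaker, and no clause. We identify its valuations with the pairs $(i,\beta)\in[32]\times\{0,1\}$, where the first five variables encode $i$ and the sixth is $\beta$.

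We write $X(i,\beta)$ for the six value vertices of the valuation $(i,\beta)$, and $\Omega'$ for the set $U_6$ of the challenge script.
\end{itemize}

The edges of a verifier are as follows. All but the edges of the naming script are defined once for each wing.
\begin{itemize}
\item The \emph{script-edges} are the edges of the naming script, and the sets $\Omega\cup f$ where $f$ is an edge of the challenge script.
\item The \emph{release-edges} are the sets
\[ \Omega\cup\Omega'\cup X(i,\beta)\cup\{\alpha_{0,j},\,y^\beta_{j,i},\,z\},\qquad j\in[\gamma],\ i\in[32],\ \beta\in\{0,1\}. \]
\item The \emph{reading-edges} are the sets
\[ Y_{\nu_0,i}\cup\{\alpha_{1,\nu_1},\dots,\alpha_{d,\nu_d}\}\cup\{v_i(e(\nu))\},\qquad \nu\text{ a name},\ i\in[32]. \]
\item The \emph{penalty-edges} are the unions of a link with $d+1$ distinct vertices of $Z$.
\end{itemize}
Script-edges and release-edges are called \emph{temporary}. They have size at most 19, and there are at most $C(s+\gamma)$ of them, for an absolute integer constant $C$. Reading-edges and penalty-edges are called \emph{permanent}. They have size exactly $k$.

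Let $H'$ be obtained from $H$ by deleting the edges of $G$ and adding $\delta+2$ verifiers, on disjoint sets of new vertices.

\subsubsection{Regular play}

We first check that Maker can prove a true claim.

\begin{claim}\label{cl:maker}
If $H$ has delay at most $\delta$, then $H'$ has delay at most $\delta+4$.
\end{claim}

\begin{proof}
Maker follows his strategy on $H$. We may assume that the edge he fills is in $G$, say $e(\nu)$. By his next move, Breaker has had at most $\delta+1$ turns outside $H$, so some verifier is intact. He plays there as follows.
\begin{enumerate}[label=(\arabic*)]
\item He runs the naming script as in Lemma \ref{lem:run}, using a satisfying valuation that defines $\nu$. In case (i) of that lemma, he wins after at most two further passes. In case (ii), he owns every $\alpha_{h,\nu_h}$ and both wings are intact.
\item He picks the last prompt of the naming script, which fills $\Omega$. Breaker has one unconstrained turn, after which some wing is still intact.
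\item He runs the challenge script of that wing. Lemma \ref{lem:run} applies because he owns $\Omega$ and there is no clause to satisfy. In case (i), he wins after at most two further passes. In case (ii), he owns $\Omega'$ and some $X(i,\beta)$, while $z$ and all link vertices of the wing are free.
\item He picks $y^\beta_{\nu_0,i}$. This threatens $z$ through a release-edge. Since he owns $v_i(e(\nu))$, it also threatens $y^{1-\beta}_{\nu_0,i}$ through a reading-edge. He wins after one more turn of Breaker.
\end{enumerate}
In all cases, Breaker passes at most $(\delta+1)+1+2$ times.
\end{proof}

\subsubsection{Breaker's defence}

We now show that the verifiers give Maker nothing more, in whatever order he plays. Breaker uses the unconstrained turn of Step (2) to acquire the vertex that she will challenge. She uses the bit $\beta$ to neutralize any earlier move of Maker in the link.

\begin{claim}\label{cl:breaker}
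If Breaker wins on $H$, then she wins on $H'$.
\end{claim}

\begin{proof}
Breaker answers moves in $V$ so as to keep a winning position on $H$. She will sometimes pick an additional vertex of $V$, which keeps that position winning. Hence Maker never fills an edge of $R\cup G$. She handles each verifier separately, as follows.

She guards all links and defends the naming script. If Maker picks a vertex $z$ or a vertex of a challenge script while the naming script is running, then she stops the naming script. By Lemma \ref{lem:defend}, he fills no edge of the naming script. As long as it is not completed, he does not fill $\Omega$, which lies in all other temporary edges. Every permanent edge contains a link and is blocked. We may therefore assume that Maker completes the naming script at some point.

At that point the values define a name $\nu$, and Breaker owns every $\alpha_{h,j}$ with $j\ne\nu_h$. Both challenge scripts are intact, and both vertices $z$ are free. By (D4), she owes no answer to Maker's last move. Since he has not filled $e(\nu)$, she either owns a vertex of $e(\nu)$ or picks one now. Fix $i$ such that she owns $v_i(e(\nu))$.

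In either wing, every permanent edge built on the link $Y_{\nu_0,i}$ now contains a vertex of Breaker. For a penalty-edge, this is because she owns all but at most $d$ vertices of $Z$. The reading-edge for the name $\nu$ contains $v_i(e(\nu))$. Any other reading-edge on this link contains some $\alpha_{h,j}$ with $h\ge1$ and $j\ne\nu_h$. She will keep guarding all other links, so Maker never fills a permanent edge.

In each wing she now defends the challenge script, so that he never fills a script-edge. In (D2), she chooses the first five values to encode $i$. She also follows two additional rules.
\begin{itemize}
\item If Maker picks $z$ while the challenge script is running with index at most 6, then she stops it.
\item Suppose that Maker picks the sixth prompt while the challenge script is running with index 6. By the previous rule, $z$ is free. She has guarded $Y_{\nu_0,i}$ so far, so there is a $\beta$ such that Maker does not own $y^\beta_{\nu_0,i}$. She gives this value to the sixth variable. If $y^\beta_{\nu_0,i}$ is free, then she guards $\{y^\beta_{\nu_0,i},z\}$ in place of $Y_{\nu_0,i}$.
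\end{itemize}
It remains to consider the release-edges of the wing. By Lemma \ref{lem:defend}(i), Maker can only fill $\Omega'$ by the move described in the second rule. That move fills no release-edge, as $z$ is free. After her answer, the release-edge with parameters $(\nu_0,i,\beta)$ is blocked, because she owns $y^\beta_{\nu_0,i}$ or guards $\{y^\beta_{\nu_0,i},z\}$. Every other release-edge contains either some $\alpha_{0,j}$ with $j\neq\nu_0$, or a value vertex of the challenge script outside $X(i,\beta)$. She owns all these vertices.
\end{proof}

\subsubsection{Iterating the construction}

Let $\Phi$ be a formula game, and let $m$ be the number of edges of $H_\Phi$, so that $4\le m\le3|\Phi|+1$. Define
\[
L=\begin{cases}\lceil\log\log m\rceil&\text{if }k=5,\\ \lceil\log m\rceil&\text{if }k=4,\end{cases}
\qquad \kappa=4CL,\qquad
\gamma=\begin{cases}1&\text{if }k=5,\\ 2\kappa&\text{if }k=4.\end{cases}
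\]
We build hypergraphs $H_t=(V_t,R_t\cup G_t)$ for $0\le t\le L$, and we write $m_t=|G_t|$. We start from $H_0=H_\Phi$ with $R_0=\varnothing$. For $t<L$, we obtain $H_{t+1}$ from $H_t$ by the construction of Section \ref{sec:def}, with
\[ \delta=4t+2\qquad\text{and}\qquad s=s_t=\big\lceil(m_t/\gamma)^{1/d}\big\rceil. \]
The set $R_{t+1}$ consists of $R_t$ and the new permanent edges. The set $G_{t+1}$ consists of the new temporary edges, which are small enough for the next round. Finally, let $H^*$ be obtained from $H_L$ by Lemma \ref{lem:rank}, with $\delta=4L+2$. Its edge set is $R_L\cup F$, so it is $k$-uniform.

\begin{claim}\label{cl:size}
Maker wins on $H^*$ if and only if he wins $\Phi$. Moreover, $m_L=O(L^2)$, and $H^*$ can be built in polynomial time.
\end{claim}

\begin{proof}
If Maker wins $\Phi$, then $H_t$ has delay at most $4t+2$ for all $t$, by Proposition \ref{prop:start} and Claim \ref{cl:maker}. Otherwise Breaker wins on every $H_t$, by Proposition \ref{prop:start} and Claim \ref{cl:breaker}. Lemma \ref{lem:rank} gives the first assertion.

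Round $t$ creates $4t+4\le4L$ verifiers, so $m_{t+1}\le\kappa(s_t+\gamma)$. This yields $m_{t+1}\le3\kappa\sqrt{m_t}$ if $k=5$, and $m_{t+1}\le m_t/2+3\kappa^2$ if $k=4$. By induction,
\begin{equation}\label{eq:size}
m_t\le 9\kappa^2m^{2^{-t}}\quad\text{if }k=5,\qquad\qquad m_t\le2^{-t}m+6\kappa^2\quad\text{if }k=4.
\end{equation}
In both cases $m_L\le18\kappa^2$. There are $O(L^2)$ verifiers in total, each of size polynomial in $m$.
\end{proof}

\subsubsection{Listing the transversals}

\begin{claim}\label{cl:list}
The family $\Tr(H^*)$ can be listed in time $m^{O(1)}$ if $k=5$, and in time $2^{O(\log^3m)}$ if $k=4$.
\end{claim}

\begin{proof}
We list the maximal independent sets. Let $Q$ be the union of all links and of all edges of $F$. There are $O(L^2\gamma)=O(L^3)$ links. By Lemma \ref{lem:rank}(i) and Claim \ref{cl:size}, the edges of $F$ cover $O(L^3)$ vertices. Hence $|Q|=O(L^3)$.

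Let $I$ be a maximal independent set. Call a verifier \emph{open} if one of its links is contained in $I$. This depends only on $I\cap Q$. Because of the penalty-edges, $I$ contains at most $d$ vertices of the set $Z$ of each open verifier. Let $W$ be the union of $Q$ and of the sets $Z$ of the open verifiers. We show that, for every vertex $v\notin W$,
\begin{equation}\label{eq:rule}
v\notin I\iff \text{some edge $f$ containing $v$ satisfies } f\setminus\{v\}\subseteq I\cap W.
\end{equation}
The implication from right to left holds because $I$ is independent. Conversely, suppose that $v\notin I$. By maximality, some edge $f$ containing $v$ satisfies $f\setminus\{v\}\subseteq I$. Since $v\notin Q$, the edge $f$ is not in $F$, so it is a permanent edge of some verifier, built on a link $Y$. Again since $v\notin Q$, we have $Y\subseteq I$. This verifier is therefore open, and $Y\cup Z\subseteq W$. A permanent edge has at most one vertex outside $Y\cup Z$, and here that vertex must be $v$. This proves \eqref{eq:rule}.

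Thus $I$ is determined by $I\cap Q$ and by a choice of at most $d$ vertices of $Z$ in each open verifier. The number of possible choices is at most
\[ N=2^{|Q|}\prod_{t=0}^{L-1}(ds_t+1)^{d(4t+4)}. \]
We go through all of them, complete each one by the rule \eqref{eq:rule}, and keep the resulting set if it is a maximal independent set. This takes time $N\cdot m^{O(1)}$. If $k=5$, then \eqref{eq:size} gives
\[
\log N=O(L^3)+O\Big(\sum_{t<L}(t+1)\big(\log\kappa+2^{-t}\log m\big)\Big)=O(L^3+\log m)=O(\log m).
\]
If $k=4$, then \eqref{eq:size} gives $\log(s_t+1)=O(L)$, so $\log N=O(L^3)=O(\log^3m)$.
\end{proof}

By Claims \ref{cl:size} and \ref{cl:list}, the map $\Phi\mapsto(H^*,\Tr(H^*))$ is a reduction with the required running time. This completes the proof of Theorem \ref{thm:main}.

\subsection{Games with short winning sets for both players remain hard}

In Theorem \ref{thm:main}, Breaker's winning sets may be large. One cannot bound the winning sets of both players by a constant and keep the problem hard. Indeed, if they all have size at most $r$, then the Boolean function ``Maker has filled an edge'' has sensitivity at most $r$. By a theorem of Simon \cite{Sim}, such a function depends on only $2^{O(r)}$ variables. Logarithmic size is therefore needed to involve polynomially many vertices, and it turns out to be sufficient. The proof uses the classical idea of an addressing function and needs no recursion.

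\begin{theorem}\label{thm:log}
Deciding whether Maker wins on $H$, given $H$ and $\Tr(H)$, is \PS-complete even if all edges and all minimal transversals have size $O(\log n)$, where $n$ is the number of vertices.
\end{theorem}

\begin{proof}
Let $H_\Phi$ have $m$ edges, and give them distinct binary words of length $t=\lceil\log m\rceil$. We add four \emph{dials}, each made of $t$ disjoint pairs of new vertices. In dial $h$, the word of an edge $e$ selects one vertex from each pair, giving a set $X_h(e)$. The edges of $H$ are the $4t$ pairs and all sets $e\cup X_h(e)$. They have size at most $t+7$. Since $H_\Phi$ has rank at most 7, we have $t=O(\log n)$.

If Breaker wins $\Phi$, then she wins on $H$ by winning on $H_\Phi$ and guarding the pairs. Otherwise, by Proposition \ref{prop:start}, Maker fills an edge $e$ of $H_\Phi$, and by his next move Breaker has had at most three turns outside $H_\Phi$. Some dial $h$ is intact. He picks the vertices of $X_h(e)$ one by one, each time threatening to fill a pair, and he wins.

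Whether a set $I$ is independent in $H$ can be decided with at most $8t+28$ adaptive membership queries. First query all vertices of the dials. If no pair is contained in $I$, then each dial $h$ has at most one $e$ with $X_h(e)\subseteq I$. It remains to query the vertices of these at most four edges.

Run this procedure on the complement of a minimal transversal $T$. The vertices reported as absent certify independence, so they form a transversal. This transversal is contained in $T$, and hence equals $T$. Therefore $|T|\le8t+28$, and $\Tr(H)$ can be listed by going through the at most $2^{8t+28}=m^{O(1)}$ possible sequences of answers.
\end{proof}

In a Maker-Maker game where no play ends in a draw, strategy stealing shows that the first player wins \cite{HJ}. Applying the construction of Bodwin and Grossman \cite{BG} to Theorem \ref{thm:log} gives the following explicit form of their theorem.

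\begin{corollary}
Finding a winning first move in a Maker-Maker game is \PS-hard, even if the edges are listed explicitly, have size $O(\log n)$ and pairwise intersect, and no play ends in a draw.
\end{corollary}

\begin{proof}
Let $H$ be as in Theorem \ref{thm:log}, and let $K$ consist of two disjoint copies of $H$. The members of $\Tr(K)$ are the unions of one minimal transversal from each copy. Add two vertices $u,u'$. As edges, take $\{u,u'\}$, the sets $e\cup\{u\}$ for all edges $e$ of $K$, and the sets $T\cup\{u'\}$ for all $T\in\Tr(K)$. These edges pairwise intersect, and every partition of the vertices into two parts has an edge inside one part. Once $u$ and $u'$ have different owners, these play as Maker and Breaker on $K$ respectively.

If Maker wins on $H$, then the first move $u'$ loses: the opponent picks $u$, and then wins as Maker on an intact copy of $H$. Suppose now that Breaker wins on $H$, and hence on $K$. Then every first move other than $u'$ loses to the reply $u'$. Indeed, the first player must pick $u$ if he has not done so, and his opponent then wins as Breaker on $K$. So any winning first move reveals the winner on $H$.
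\end{proof}

\subsection{Achievement games on 2-CNF formulas are \PS-complete}

In the CNF version proposed in \cite[Section 5]{GS}, Left and Right each have a formula on a common set of variables. A move assigns a truth value to any unassigned variable, and each player tries to be the first to falsify their own formula. It is convenient to replace each clause by its negation, which we call a \emph{term}. A player then wins when one of their terms becomes true. With clauses of size 2, the game is tractable if only one player has a formula \cite{RW2}, or if it comes from two hypergraphs \cite[Theorem 4.1]{GS}.

\begin{theorem}\label{thm:cnf}
Deciding whether Left wins as the first player is \PS-complete, even if all clauses of both formulas have size $2$.
\end{theorem}

\begin{proof}
Membership is clear. We reduce from \textsc{Node Kayles}, which is \PS-complete \cite{Sch}. In that game, two players alternately add a vertex to an initially empty independent set of a graph, and a player who cannot do so loses.

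We use variables $z,z'$, a variable $x_v$ for each vertex $v$, and variables $\lambda_f,\rho_f$ for each edge $f$. Let $P$ be the set of all literals $x_v$, $\neg\lambda_f$ and $\neg\rho_f$. The terms are as follows, for all $\sigma\in P$, all edges $f$ and all $v\in f$:
\[
\begin{array}{llllll}
\text{Left:} & z\wedge z', & \neg z\wedge\neg z', & \sigma\wedge z, & \lambda_f\wedge z, & \rho_f\wedge x_v;\\[2pt]
\text{Right:} & \neg z\wedge z', & z\wedge\neg z', & \sigma\wedge\neg z, & \rho_f\wedge\neg z, & \lambda_f\wedge x_v.
\end{array}
\]
Consider a position in which the variables $x_v$ for $v$ in some set $S$ are false, and all other variables are unassigned. No term has a true literal. Negating $z$ and exchanging each $\lambda_f$ with $\rho_f$ swaps the two lists, so we may assume that it is Left's turn.

Suppose that $S$ is independent. Unless Left sets some $x_v$ to false, Right wins with her next move:
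\begin{itemize}[noitemsep]
\item if he assigns one of $z,z'$, then she gives the opposite value to the other;
\item if he makes a literal of $P$ or some $\rho_f$ true, then she sets $z$ to false;
\item if he sets some $\lambda_f$ to true, then she sets $x_v$ to true for some $v\in f\setminus S$.
\end{itemize}
None of these replies completes a term of Left.

Suppose instead that $S$ contains an edge $f$. Left sets $\lambda_f$ to true. Right cannot win in one move, since both of her terms containing the literal $\lambda_f$ are already false. If she assigns one of $z,z'$, then Left gives the same value to the other, unless he has already won. Otherwise he sets $z$ to true. In each case a term of Left is true and no term of Right is.

The players must therefore keep extending an independent set $S$, and the first one who cannot do so loses. This is \textsc{Node Kayles}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

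The hardness of Maker-Breaker games does not come from Breaker's winning sets being left implicit. It persists when they are all listed, and then either Maker's winning sets can be of bounded size, or both families can be of logarithmic size.

We leave open whether \prob{4} is \PS-complete under polynomial-time reductions. In rank 4, a reading-edge only has room for one coordinate of a name. Our recursion then takes logarithmically many rounds, and their contributions to the number of transversals multiply.

For games on formulas, Theorem \ref{thm:cnf} shows that clauses of size 2 are enough for hardness when both players have a formula. When only one player does, clauses of size 4 are enough \cite{Gal}, and Rahman and Watson \cite{RW3} conjecture that the game is tractable for clauses of size 3.

\end{document}
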